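\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Exact Path and Path Deviation Equations of Spinning Bodies in Kaluza-Klein Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Path and path deviation equations of a massive spinning body are obtained from one Lagrangian of Bazanski type in Kaluza-Klein (KK) theories with $n$ extra dimensions, arbitrary scalar fields and induced multipoles of any order. For toroidal extra dimensions they are reduced to 4D without expanding in the spin, and the path equations take Dixon's form at every multipole order. We then determine all possible changes of the 4D spin in scattering. Any two spin states related by a rotation of the higher-dimensional rest space are connected by an exact vacuum background, which leaves the mass and charges unchanged. Consequently a nonzero 4D spin has a conserved length if and only if $n=1$ and the 5D spin is self-dual or anti-self-dual. Such a body necessarily has an electric dipole moment. For $n\ge2$ the 4D spin of every body can be removed completely.
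\end{abstract}

\section{Introduction}

In the theory of Kaluza and Klein [1] a charged particle is the projection of a free particle in 5D. The idea has been developed for both compact and non-compact extra dimensions [2]. For particles without spin the correspondence is well understood. It includes path deviation [3], scalar fields and general internal spaces [4].

The case of spinning bodies is less complete. Kahil [5] extended the Bazanski Lagrangian [6], which gives a path equation together with its deviation equation, to spinning charged objects in KK theories. He held the spin tensor fixed in the variation, and stated that the 5D Papapetrou equation [7] projects onto the Dixon equation [8]. Cianfrani, Milillo and Montani [9] carried out the projection for a pole-dipole body, with one extra dimension and a constant scalar field. They obtained the Dixon-Souriau equations with an electric dipole moment, and suggested that this moment can be removed by the choice of initial conditions. They left open the question of how far the agreement extends in the multipole expansion. In 4D, deviation equations for pole-dipole bodies and Lagrangians for them are given in [10,11].

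It is also known that the length of the 4D spin may vary. This happens in non-compact models [12], and in 4D theories with an additional dynamical dipole [13]. The multipole couplings of 5D bodies, including self-dual states, have recently been studied with amplitudes [14]. To our knowledge, none of these works determines which spin transitions occur in a KK theory, or which bodies keep a fixed 4D spin.

The aim of this work is to settle these questions, in three steps: \\
(1) Deriving path and path deviation equations, with a dynamical spin, from a single Lagrangian (Section 2). \\
(2) Reducing the $(4+n)$-dimensional equations exactly at every multipole order, which answers the question of [9] (Section 3). \\
(3) Finding all spin states that a body can reach, and hence all bodies whose 4D spin has a fixed length (Section 4). \\
The first step is a tool, built with known methods of covariant variation [11,15]. The main result is Theorem 2, in the third step.

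\section{Motion in 4D}
\subsection{The Lagrangian and the Path Equations}

The signature is $(-,+,\dots,+)$. We write $U=dx/d\tau$, not necessarily a unit vector, and $D$ for the covariant derivative along the path. The curvature is $\cR(X,Y)^a{}_b=R^a{}_{bcd}X^cY^d$. Bivectors are treated as matrices, with
\[
(X\wedge Y)^{ab}=X^aY^b-Y^aX^b,\qquad \ip{S}{N}=\tfrac12S_{ab}N^{ab}.
\]
The expression $\ip{S}{[N,\Theta]}$ is totally antisymmetric.

The body has a momentum $p$, a spin $S$, and constant charges $q_i$ coupled to $n$ Maxwell fields $F^i=dA^i$. For use in Section 3 we let $S$ be a bivector in $4+n$ dimensions, with components $S^{ab},S^{aI},S^{IJ}$. The connection and curvature do not act on the internal indices $I,J$. The structure of the body is described by a smooth function $H(x,p,q,S)$. Define
\begin{equation}
N=\frac{\partial H}{\partial S},\qquad
B(X,Y)=q_iF^i(X,Y)-\ip{S}{\cR(X,Y)},
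\end{equation}
where the gradient $N$ is taken with respect to $\ip{\,}{}$. The derivative $\nabla$ of such quantities is taken with $p$ and $S$ parallel.

A neighbouring body is described by deviations $\Psi$ of position, $\Pi$ of momentum, $\kappa_i$ of charge (constant), and $\Sigma=[S,\Theta]$ of spin, where $\Theta$ is a bivector. Put
\[
\delta=\Psi\cdot\nabla+\Pi\cdot\partial_p+\kappa_i\,\partial_{q_i}+\ip{\Sigma}{\partial_S},
\]
and consider the Lagrangian
\begin{equation}\label{L}
L=p\cdot D\Psi+\Pi\cdot U+\ip{S}{D\Theta}+B(\Psi,U)+\kappa_iA^i\cdot U-\delta H .
\end{equation}
Variation with respect to $\Pi$, $\Psi$ and $\Theta$ gives the path equations
\begin{equation}\label{path}
U=\frac{\partial H}{\partial p},\qquad Dp=BU-\nabla H,\qquad DS=[S,N].
\end{equation}

We shall also need the first-order Lagrangian
\begin{equation}\label{L0}
L_0=p\cdot U+q_i(\dot y^i+A^i\cdot U)+\ip{S}{\Omega}-H,\qquad \Omega=-(D\Lambda)\Lambda^{-1},
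\end{equation}
where $\Lambda$ is an orthonormal body frame. If $\Lambda$ is varied by $-\Theta\Lambda$ and the path by $\Psi$, then $\Omega$ changes by $D\Theta+[\Omega,\Theta]-\cR(\Psi,U)$. The Euler-Lagrange equations of $L_0$ are therefore (\ref{path}), $\dot q_i=0$, and the equations $\Omega=N$ and $\dot y^i+A^i\cdot U=\partial H/\partial q_i$, which only determine $\Lambda$ and $y$.

\subsection{The Path Deviation Equations}

Variation of (\ref{L}) with respect to $p$ gives
\begin{equation}\label{d1}
D\Psi=\delta\Big(\frac{\partial H}{\partial p}\Big).
\end{equation}
Variation with respect to $S$ gives $D\Theta=\cR(\Psi,U)+\delta N+[\Theta,N]$. By (\ref{path}) and the Jacobi identity this implies
\begin{equation}\label{d2}
D\Sigma=[S,\cR(\Psi,U)]+[\Sigma,N]+[S,\delta N].
\end{equation}

Finally, displace the path by $X$, carrying the other variables parallel. Then $U$, $D\Psi$ and $D\Theta$ change by $DX$, $\cR(X,U)\Psi$ and $[\cR(X,U),\Theta]$. After integration by parts the change of $L$ is
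\begin{align*}
&-X\cdot D\Pi+p\cdot\cR(X,U)\Psi-\ip{\Sigma}{\cR(X,U)}+\kappa_iF^i(X,U)+B(X,D\Psi)\\
&+(\nabla_XB)(\Psi,U)-(\nabla_UB)(\Psi,X)+\ip{DS}{\cR(\Psi,X)}-\nabla_X\delta H .
\end{align*}
By the differential Bianchi identities, the two $\nabla B$ terms add up to $(\nabla_\Psi B)(X,U)$. The Ricci identity and (\ref{path}) give
\[
\nabla_X\delta H=\delta(\nabla_XH)-U\cdot\cR(X,\Psi)p-\ip{DS}{\cR(X,\Psi)},
\]
so the $DS$ terms cancel. The algebraic Bianchi identity gives
\[
p\cdot\cR(X,U)\Psi+U\cdot\cR(X,\Psi)p=-X\cdot\cR(\Psi,U)p .
\]
Hence
\begin{equation}\label{d3}
D\Pi=-\cR(\Psi,U)p+(\delta B)U+B\,D\Psi-\delta(\nabla H).
\end{equation}

Equations (\ref{d1})--(\ref{d3}) are exactly the linearization of (\ref{path}). Indeed, along a family of paths the derivatives of $U$, $Dp$ and $DS$ are $D\Psi$, $D\Pi+\cR(\Psi,U)p$ and $D\Sigma+[\cR(\Psi,U),S]$. In particular the equations remain valid when $\Sigma$ is not of the form $[S,\Theta]$. For $H=\frac12p^2$ and vanishing spin and charges they become the geodesic deviation equation.

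\section{Motion in Higher Dimensions}
\subsection{The Bazanski Approach in $4+n$ Dimensions}

Section 2 did not use the dimension of space-time. We apply it to a $(4+n)$-dimensional metric $\hat g$, without Maxwell fields or internal indices, and call the momentum $P$.

The multipoles are described by a dynamical mass, as in [16]. Let
\[
H_0=\tfrac12(P^2+\mathcal M^2),
\]
where $\mathcal M^2$ is a smooth Lorentz-invariant function of $P$, $S$, the curvature and finitely many of its covariant derivatives. We require $\mathcal M$ to equal a constant $M>0$ when the curvature and these derivatives vanish. This covers spin-induced and tidally induced multipoles of any order.

To preserve the Tulczyjew condition $SP=0$ we add a multiplier term (compare [17]):
\begin{equation}\label{H}
H=H_0+\chi\cdot SP,\qquad
\chi=(P^2-BS)^{-1}(\nabla H_0-N_0P-BU_0).
\end{equation}
Here $U_0=\partial H_0/\partial P$ and $N_0=\partial H_0/\partial S$. We work where $P$ is timelike and the inverse exists, as it does for small curvature. On the set $SP=0$ we have $U=U_0-S\chi$ and $N=N_0+\chi\wedge P$, so (\ref{path}) gives
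\[
D(SP)=S\big[(P^2-BS)\chi+N_0P+BU_0-\nabla H_0\big]=0 .
\]
Thus $SP=0$ is preserved. So is $H$, and we take $H=0$.

From now on a \emph{body} is a system (\ref{H}) with these two constraints. Its path and path deviation equations are (\ref{path}) and (\ref{d1})--(\ref{d3}). For $\mathcal M=M$ the path equations are the Papapetrou equations
\begin{equation}\label{MP}
DP_A=-\tfrac12\hat R_{ABCD}U^BS^{CD},\qquad DS=P\wedge U .
\end{equation}

\subsection{Compact Spaces}

Let the extra dimensions form a torus with coordinates $y^i$, and impose the cylinder condition:
\begin{equation}\label{KK}
\hat g=\eta_{ab}e^ae^b+\delta_{IJ}e^Ie^J,\qquad e^I=\Phi^I{}_i\,(dy^i+A^i).
\end{equation}
The tetrad $e^a$, the potentials $A^i$ and the invertible matrix $\Phi$ are arbitrary 4D fields. Put $F^I=\Phi^I{}_iF^i$. Write $d\Phi\,\Phi^{-1}=\sigma+\rho$, with $\sigma$ symmetric and $\rho$ antisymmetric. Then $de^I=(\sigma+\rho)^I{}_J\wedge e^J+F^I$, and Cartan's structure equations are solved by
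\begin{equation}\label{om}
\hat\omega_{ab}=\omega_{ab}-\tfrac12F_{Iab}e^I,\quad
\hat\omega_{Ia}=\sigma_{aIJ}e^J+\tfrac12F_{Iab}e^b,\quad
\hat\omega_{IJ}=-\rho_{aIJ}e^a .
\end{equation}

In this frame the higher-dimensional Lagrangian (\ref{L0}) is
\[
\hat L_0=P_Ae^A(U)-\ip{S}{\hat\omega(U)}-\ip{S}{\dot\Lambda\Lambda^{-1}}-H .
\]
Insert (\ref{om}) and collect the coefficients of $e^b$ and $e^J$. This leads to the variables
\begin{align}
p_b&=P_b+\tfrac12S^{aI}F_{Iab}+\tfrac12S^{IJ}\rho_{bIJ},\label{p}\\
q_i&=\Phi^J{}_i\big(P_J+\tfrac14S^{ab}F_{Jab}+S^{aI}\sigma_{aIJ}\big).\label{q}
\end{align}
For $n=1$ and constant $\Phi$, (\ref{q}) is the conserved charge found in [9]. The change of variables $P\mapsto(p,q)$ is invertible. Define
\begin{equation}\label{H4}
H_4(x,p,q,S)=H(x,P,S).
\end{equation}
Then $\hat L_0$ is identically equal to the 4D Lagrangian (\ref{L0}) with Hamiltonian $H_4$. The two systems therefore have the same solutions, and the derivative of the change of variables maps their deviations to each other.

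We now bring the 4D equations to Dixon's form. By (\ref{om}), the frame components of $\hat R$ and its derivatives are polynomials in $R_{abcd}$, $F^I$, $\sigma$, $\rho$ and their 4D covariant derivatives. Let $T$ run over these fields and $\Phi$, and define the moments $Q_T=-\partial H_4/\partial T$. The second equation of (\ref{path}) becomes
\begin{equation}\label{Dx1}
Dp_a=-\tfrac12R_{abcd}U^bS^{cd}+q_iF^i_{ab}U^b+\sum_TQ_T\cdot\nabla_aT .
\end{equation}
The function $H_4$ is a 4D Lorentz scalar. For each generator $\zeta\in so(1,3)$ this means
\[
U\cdot\zeta p+\ip{N}{[\zeta,S]}-\sum_TQ_T\cdot(\zeta T)=0,
\]
where $\zeta T$ is the Lorentz variation of $T$. Since $\ip{N}{[\zeta,S]}=\ip{\zeta}{DS}$, we obtain
\begin{equation}\label{Dx2}
\tfrac12\zeta_{ab}\big(DS^{ab}-p^aU^b+p^bU^a\big)=\sum_TQ_T\cdot(\zeta T).
\end{equation}
These are the force and torque laws of an extended charged body in Dixon's form [8], with scalar moments included. The components $S^{aI}$ and $S^{IJ}$ evolve by $DS=[S,N]$ and enter the moments.

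The electromagnetic dipole moment is the coefficient of $\frac12F^I_{ab}$ in the differential of $-H_4$. An undifferentiated $F^I$ enters $\hat R$ and its derivatives only in terms that are at least quadratic in the field strengths $R,F,\sigma,\rho$ and their derivatives. So only (\ref{p}) and (\ref{q}) contribute at zero field, and
\begin{equation}\label{dip}
Q_I^{ab}=\tfrac12\big(U_IS^{ab}+S^a{}_IU^b-S^b{}_IU^a\big)+O(\text{field strengths}),
\end{equation}
with $U_I=\partial H/\partial P^I$. For a pole-dipole body with $n=1$ and constant $\Phi$, this is the moment found in [9]. We have proved the following.

\medskip\noindent{\bf Theorem 1.} \emph{For every body and every metric (\ref{KK}), the $(4+n)$-dimensional path and path deviation equations are equivalent to the 4D equations generated by (\ref{L}) with $H=H_4$, up to quadratures for $y^i$ and its deviation. The 4D path equations have Dixon's form (\ref{Dx1}), (\ref{Dx2}), exactly in the spin and at every multipole order. The zero-field dipole moment (\ref{dip}) does not depend on the higher multipoles.}

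\medskip
The derivation of (\ref{Dx1}) and (\ref{Dx2}) also holds if $H$ depends on $\Lambda$, as it does for permanent multipoles. The same extra term $(\partial H/\partial\Lambda)\cdot\zeta\Lambda$ then appears in the spin equation and in the invariance identity, and drops out of (\ref{Dx2}).

\subsection{Non-Compact Spaces}

Section 3.1 assumes no symmetry, so its equations apply directly to non-compact theories without a cylinder condition. If $\hat g$ is flat, they give $DP=0$, $DS=0$, $D^2\Psi=0$ and $D\Sigma=0$ for every body. This agrees with the pole-dipole case discussed in [5]. Theorem 1 and the results below use independence of $y^i$ but not periodicity, so they also hold for non-compact $y^i$.

\section{Rotation in Higher Dimensions}
\subsection{The Four-Dimensional Spin}

Call a region \emph{field-free} if $R_{abcd}=0$, $F^i=0$ and $\Phi$ is constant. There $p_a=P_a$, and the 4D mass $m$ is given by $m^2=M^2+P_IP^I$.

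Let $\xi_i=\partial/\partial y^i$. The rest space $P^\perp$ splits orthogonally as $V\oplus W$. Here $V$ consists of the vectors orthogonal to every $\xi_i$, and is the ordinary three-dimensional rest space. The space $W$ is spanned by the projections of the $\xi_i$ on $P^\perp$. The restriction of $S$ to $V$ is dual to a vector $\mathbf s$. This is the Pauli-Lubanski spin of $(p,S^{ab})$, and it does not depend on the choice of centroid.

An \emph{adapted frame} consists of $E_0=P/M$, an oriented orthonormal basis $E_1,E_2,E_3$ of $V$, and the basis of $W$ obtained from the projected $\xi_i$ by the Gram-Schmidt process. In such a frame $S$ is a matrix in $so(3+n)$.

Since $DS=[S,N]$, the eigenvalues $\pm i\lambda_j$ of $S$ are constant. We order them as $\lambda_1\ge\lambda_2\ge\dots\ge0$. By continuity, the matrix of $S$ stays on one orbit $\mathcal O$ of $SO(3+n)$. This turns out to be the only restriction.

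\medskip\noindent{\bf Theorem 2.} \emph{Let any body start in a field-free region, with any charges and with spin matrix $S_{\rm in}\in\mathcal O$. For every $S_{\rm out}\in\mathcal O$ there is a metric (\ref{KK}) with $\hat R_{AB}=0$ and constant $\Phi$, defined on a tube around the path, with the following property. The body crosses finitely many plane-wave pulses and reaches a field-free region with the same $m$ and $q_i$, and with spin matrix $S_{\rm out}$ in an adapted frame.}

\medskip
Both states are measured where all fields vanish. The theorem is therefore insensitive to field-dependent redefinitions of momentum or spin, such as (\ref{p}). We construct the pulses in Section 4.2 and complete the proof in Section 4.3.

\subsection{A Single Pulse}

Choose a unit vector $\ell\in V$ and put
\[
k=\frac Mm\Big(\frac pm+\ell\Big).
\]
Then $k$ is null, $k\cdot E_0=-1$ and $k\cdot\xi_i=0$. Let $Z$ be the $(2+n)$-dimensional space orthogonal to $k$ and $E_0$. We can write $\xi_i=f_i+c_ik$ with $f_i\in Z$, and then $f_i\cdot f_j=\xi_i\cdot\xi_j$.

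Choose a unit vector $\alpha\in V$ orthogonal to $\ell$, and a unit vector $\beta$ in the span of the $f_i$. Both lie in $Z$, and $\alpha\cdot f_i=0$. Let $\varphi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For an angle $\theta$ and $\epsilon>0$, set
\[
J=\alpha\wedge\beta,\qquad \vartheta(u)=\theta\,\varphi(\epsilon u),\qquad G(u)=e^{\vartheta(u)J}.
\]
Denote the images of $\alpha,\beta,f_i$ under $G(u)$ by $\alpha_u,\beta_u,f_i(u)$. With $z\in Z$, consider the plane wave
\begin{gather}
\hat g=-2\,du\,dv+\big(z\cdot h(u)z\big)\,du^2+dz\cdot dz,\label{pw}\\
h=\vartheta''(\alpha_u\otimes\beta_u+\beta_u\otimes\alpha_u)+\vartheta'^2(\alpha_u\otimes\alpha_u-\beta_u\otimes\beta_u).\nonumber
\end{gather}
We use two standard facts about such metrics [18]. First, the only independent curvature components are $\hat R_{uzuz'}=-z\cdot hz'$ for $z,z'\in Z$. Since $h$ is traceless, $\hat R_{AB}=0$. Second, $f\cdot\partial_z+(f'\cdot z)\partial_v$ is a Killing vector whenever $f''=hf$.

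Now $\beta_u''=\vartheta''\alpha_u-\vartheta'^2\beta_u=h\beta_u$. Also $f_i(u)$ is a constant multiple of $\beta_u$ plus a constant vector annihilated by $h$. Hence
\begin{equation}\label{xi}
\xi_i=f_i(u)\cdot\partial_z+\big(f_i'(u)\cdot z+c_i\big)\partial_v
\end{equation}
are Killing vectors. They commute, because $f_i(u)\cdot f_j'(u)=0$, and their scalar products are constant.

The flow of $y^i\xi_i$ shifts $z$ by $y^if_i(u)$ at fixed $u$. So the submanifold $z\cdot f_i(u)=0$ meets each orbit exactly once, and (\ref{pw}) has the form (\ref{KK}) with constant $\Phi$. The regions $u<0$ and $u>1/\epsilon$ are field-free. We identify the first with the initial region by $k=\partial_v$ and $E_0=\partial_u+\frac12\partial_v$.

The line $z=0$, $v=u/2$ is a geodesic with tangent $E_0$, and the coordinate frame is parallel along it. On this line the projection of $\xi_i$ on $E_0^\perp$ is
\[
f_i(u)+c_i(k-E_0)=G(u)\big[f_i+c_i(k-E_0)\big].
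\]
Thus $G(u)$ rotates the adapted frame relative to a parallel frame. If $S$ is parallel along this geodesic, its matrix changes by
\begin{equation}\label{rot}
S\longmapsto e^{-\theta J}S\,e^{\theta J}.
\end{equation}

In one case this already solves the equations of motion. Take $n=1$ and a pole-dipole body with $S=s_0E_1\wedge E_2$, so that initially $S^{a5}=0$. Choose $\ell=E_3$ and $\alpha=E_1$. Then $Sk=0$, so $B=0$ and $\chi=0$ along the geodesic. The geodesic with parallel $S$ therefore solves (\ref{MP}) exactly, for every $\epsilon$.

The projection of $\xi$ on $E_0^\perp$ has length $\Phi m/M$. After the pulse, the unit vector $\nu$ spanning $W$ consequently has components $(M/m)\sin\theta$ along $E_1$ and $0$ along $E_2$. Since $|\mathbf s|^2=s_0^2-|S\nu|^2$, we find
\begin{equation}\label{ex}
|\mathbf s_{\rm out}|^2=s_0^2\Big(1-\frac{M^2}{m^2}\sin^2\theta\Big).
\end{equation}
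A neutral body loses all its 4D spin when $\theta=\pi/2$. This solution also obeys the Pirani condition $SU=0$ used in [9]. So the condition $S^{a5}=0$ is not preserved in that setting either.

\subsection{Arbitrary Bodies and Arbitrary States}

In general the curvature exerts a force and a torque, and (\ref{rot}) is not exact. We show that slow pulses approach (\ref{rot}) smoothly, and then remove the error by adjusting the angles.

\medskip\noindent\emph{(i) Slow pulses.} In the coordinates $\bar x=\epsilon x$, the metric (\ref{pw}) is $\epsilon^{-2}\hat g_1$, where $\hat g_1$ is the metric with $\epsilon=1$. The orthonormal components of $\nabla^j\hat R$ are therefore $\epsilon^{2+j}$ times those of $\hat g_1$.

The function $H-\frac12(P^2+M^2)$ is smooth, and vanishes when the curvature and its derivatives vanish. Hence $B$, $N$, $\nabla H$ and $U-P$ are smooth in $\epsilon$ and of order $\epsilon^2$ or smaller. In the parameter $\bar\tau=\epsilon\tau$, the equations (\ref{path}) read
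\[
\frac{d\bar x}{d\bar\tau}=U,\qquad
\frac{DP}{d\bar\tau}=\frac{BU-\nabla H}{\epsilon},\qquad
\frac{DS}{d\bar\tau}=\frac{[S,N]}{\epsilon},
\]
with components taken in an orthonormal frame of $\hat g_1$. They extend smoothly to $\epsilon=0$, where they describe a geodesic with parallel spin.

Start the body on the central line at $\bar u=-1$, and stop it at $\bar u=2$. At $\epsilon=0$ this last crossing is transversal. So for small $\epsilon$ the outgoing state depends smoothly on $\epsilon$, $\theta$ and the incoming spin, uniformly for bounded $\theta$ and for spins in the compact set $\mathcal O$. Conservation of $q_i$ and $H$ shows that $m$ is unchanged.

Fix the outgoing adapted frame by projecting $e^{\theta J}E_1,e^{\theta J}E_2,e^{\theta J}E_3$ on the outgoing $V$ and applying the Gram-Schmidt process. The pulse then defines a map $\mathcal O\to\mathcal O$ which is smooth in $(\epsilon,\theta,S)$ and equals (\ref{rot}) at $\epsilon=0$.

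The components of the $\xi_i$ in an adapted frame depend only on $M$, $q_i$ and $\Phi$. The same matrices $J$ are therefore available after each pulse. We may also rotate $E_1,E_2,E_3$ between pulses.

\medskip\noindent\emph{(ii) The generators.} Let $\mathcal Y$ consist of $so(V)$ and all the matrices $J$, and let $\ell$ be fixed. The space $Z\cap V=V\cap\ell^\perp$ is orthogonal to the $f_i$. So the $n$-dimensional span of the $f_i$ meets $V$ only in $0$, and it projects onto $W$.

As $\ell$ varies, $\alpha$ can be any unit vector of $V$. Hence the matrices $J$ span $V\wedge W$ modulo $so(V)$. The commutators of $V\wedge W$ include $so(W)$. Thus $\mathcal Y$ generates $so(3+n)$.

\medskip\noindent\emph{(iii) Reaching the target exactly.} We use a standard argument of control theory [19]. Let $\Gamma$ be the group of finite products of matrices $e^{tY}$ with $Y\in\mathcal Y$. The span of all $\gamma Y\gamma^{-1}$, with $\gamma\in\Gamma$, contains $\mathcal Y$ and is invariant under commutation with $\mathcal Y$. It is therefore $so(3+n)$. Choose a basis $\gamma_jY_j\gamma_j^{-1}$, $j=1,\dots,r$, and put
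\[
g(t)=\prod_{j=1}^r\gamma_j\,e^{t_jY_j}\gamma_j^{-1}.
\]
This is a local diffeomorphism from $t=0$ to a neighbourhood of the identity. Hence $\Gamma$ is an open subgroup of the connected group $SO(3+n)$, and equals it.

Choose $\gamma_0\in\Gamma$ with $\gamma_0S_{\rm in}\gamma_0^{-1}=S_{\rm out}$. Write $g(t)\gamma_0$ as a product of exponentials of elements of $\mathcal Y$. Realize each factor by a pulse with parameter $\epsilon$, or by a rotation of $E_1,E_2,E_3$. By (i), the final spin is a smooth function $\mathcal S(\epsilon,t)\in\mathcal O$, and
\[
\mathcal S(0,t)=g(t)\,S_{\rm out}\,g(t)^{-1}.
\]
At $t=0$ this map takes the value $S_{\rm out}$, and its derivative is onto the tangent space of $\mathcal O$. The implicit function theorem gives, for every sufficiently small $\epsilon>0$, a $t$ with $\mathcal S(\epsilon,t)=S_{\rm out}$.

\medskip\noindent\emph{(iv) The background.} From each pulse, keep a thin 4D tube around the projected path, together with its torus fibres. Join consecutive tubes in their field-free ends, using the isometry that matches the positions and adapted frames of the body. This isometry also matches the $\xi_i$. The result is a smooth Ricci-flat metric (\ref{KK}) with constant $\Phi$, which proves Theorem 2.

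\subsection{Bodies with a Fixed Four-Dimensional Spin}

\noindent{\bf Corollary.} \emph{For every body and every initial state, the set of possible outgoing values of $|\mathbf s|$ is exactly}
\begin{equation}\label{range}
[\lambda_2,\lambda_1]\quad\text{\emph{for} }n=1,\qquad\qquad[0,\lambda_1]\quad\text{\emph{for} }n\ge2 .
\end{equation}
\emph{Thus, for $S\ne0$, the length $|\mathbf s|$ is conserved in all backgrounds if and only if $n=1$ and $\lambda_1=\lambda_2$.}

\medskip
By Theorem 2, we need only find the range of $|\mathbf s|$ on $\mathcal O$. Equivalently, we keep $S$ fixed and let $V$ range over all three-dimensional subspaces of $P^\perp$.

For $n\ge2$, we have $|\mathbf s|=|X\cdot SY|\le\lambda_1$ for a suitable orthonormal pair $X,Y\in V$. Equality holds when $V$ contains the invariant plane of $\lambda_1$. Next take one vector from each invariant plane in the normal form of $S$, together with the remaining axis if $3+n$ is odd. This gives at least three orthogonal vectors, and $S$ restricts to zero on their span. So $0$ is attained too, and connectedness gives the whole interval.

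For $n=1$, let $\hat p^a=P^a/m$. The unit vector of $W$ is $\nu=(P_5\hat p+m\,e_5)/M$. Write $S=*\mathbf s+\mathbf d\wedge\nu$, where $\mathbf d=S\nu\in V$ and $*\mathbf s$ is the bivector of $V$ dual to $\mathbf s$. The norm and the Pfaffian of $S$ give
\begin{equation}\label{cas}
|\mathbf s|^2+|\mathbf d|^2=\lambda_1^2+\lambda_2^2,\qquad|\mathbf s\cdot\mathbf d|=\lambda_1\lambda_2 .
\end{equation}
As $\nu$ ranges over the unit sphere, $|\mathbf d|=|S\nu|$ fills $[\lambda_2,\lambda_1]$. Hence so does $|\mathbf s|$, and the corollary follows.

\medskip
By (\ref{cas}), $\lambda_1=\lambda_2$ is equivalent to $\mathbf d=\pm\mathbf s$. This says that $S$ is self-dual or anti-self-dual in $P^\perp$. The decomposition above can be made at every point of the path in any background (\ref{KK}), with $M$ and $m$ read as the lengths of $P^A$ and $P^a$. In components it is
\begin{equation}\label{comp}
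S^{ab}=(*\mathbf s)^{ab}+\frac{P_5}{M}(\mathbf d\wedge\hat p)^{ab},\qquad S^{a5}=\frac mM\,d^a .
\end{equation}
Since the $\lambda_j$ are constant, the relation $\mathbf d=\pm\mathbf s$ is preserved exactly. Inserting it in (\ref{comp}) turns the equations of Theorem 1 into closed 4D equations for a position, a momentum and one spin vector of fixed length. The deviation equations close in the same way for neighbouring bodies of this type.

Finally we evaluate the dipole moments for $n=1$ at zero field, where $U=P$ and $q=\Phi P_5$. By (\ref{dip}) and (\ref{comp}), the moment coupled to $F=dA$, per unit 4D proper time, is
\[
\frac{\Phi}{m}\,Q_5^{ab}=\frac q{2m}(*\mathbf s)^{ab}+\frac{\Phi(m^2+P_5^2)}{2mM}(\mathbf d\wedge\hat p)^{ab}.
\]
Equation (\ref{comp}) also shows that the 4D centre of mass is displaced from the path by $P_5\mathbf d/(mM)$. Subtracting $q$ times this displacement gives the magnetic and electric moments about that centre:
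\begin{equation}\label{mom}
\boldsymbol\mu_B=\frac q{2m}\,\mathbf s,\qquad\boldsymbol\mu_E=\frac{\Phi M}{2m}\,\mathbf d .
\end{equation}
For a body with a fixed 4D spin, $\mathbf d=\pm\mathbf s$, and therefore
\begin{equation}\label{sum}
\boldsymbol\mu_E=\pm\frac{\Phi M}{2m}\,\mathbf s\ne0,\qquad
|\boldsymbol\mu_B|^2+|\boldsymbol\mu_E|^2=\tfrac14\Phi^2|\mathbf s|^2 .
\end{equation}
The value $g=1$ in (\ref{mom}) is known for massive KK fields [20], and an electric moment along the spin is known for the 5D Dirac field [21]. Here they hold for classical bodies with arbitrary induced multipoles, and a fixed 4D spin forces the electric moment.

\section{Discussion and Conclusion}

The correspondence between a free spinning body in higher dimensions and a charged body in 4D has two parts. The first concerns the form of the equations. Theorem 1 shows that Dixon's form is reproduced at every multipole order, for any number of toroidal dimensions and any scalar fields. The path deviation equations follow from the same Lagrangian. This extends the pole-dipole results of [5,9].

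The second part concerns the degrees of freedom, and here the correspondence is more limited than was suggested in [5,9]. The additional spin components of a massive body cannot be removed by initial conditions. If a 5D body has $\mathbf s\ne0$ and no electric dipole moment, then $\lambda_2=0$, and some vacuum background converts all of its spin into an electric moment. The only spinning bodies that always keep the length of their 4D spin are the self-dual and anti-self-dual ones in five dimensions, and their electric moment is fixed by (\ref{sum}). With two or more extra dimensions there are no such bodies.

The intervals (\ref{range}) are easy to obtain as kinematic bounds. For $n=1$ the interval is the classical counterpart of adding the two $su(2)$ spins of $so(4)$. The content of Theorem 2 is that every allowed state is reached exactly, from every initial state and for every body of the class considered. Unlike the spin variation in [12], this happens under the cylinder condition. Unlike that in [13], it requires no relaxation of the higher-dimensional spin condition, and its dipole coupling has no free coefficient.

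Our results concern test bodies with $M>0$ and abelian gauge fields, and Theorem 2 excludes permanent multipoles. A single pulse is a global solution, whereas a train of pulses has been constructed only near the path. Bodies that are massless in higher dimensions, non-abelian internal spaces, and the non-symmetric theories considered in [5] are not covered.

\section*{References}
{[1]} Kaluza, T. (1921), Sitzungsber. Preuss. Akad. Wiss., 966; Klein, O. (1926), Z. Phys. {\bf 37}, 895. \\
{[2]} Overduin, J.M. and Wesson, P.S. (1997), Phys. Rep. {\bf 283}, 303. \\
{[3]} Kerner, R., Martin, J., Mignemi, S. and van Holten, J.-W. (2001), Phys. Rev. D {\bf 63}, 027502. \\
{[4]} Baptista, J. (2024), arXiv:2406.09503. \\
{[5]} Kahil, M.E. (2005), \emph{Path and Path Deviation Equations in Kaluza-Klein Type Theories}, gr-qc/0511023. \\
{[6]} Bazanski, S.L. (1989), J. Math. Phys. {\bf 30}, 1018. \\
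{[7]} Papapetrou, A. (1951), Proc. Roy. Soc. Lond. A {\bf 209}, 248. \\
{[8]} Dixon, W.G. (1970), Proc. Roy. Soc. Lond. A {\bf 314}, 499; (1974), Phil. Trans. Roy. Soc. Lond. A {\bf 277}, 59. \\
{[9]} Cianfrani, F., Milillo, I. and Montani, G. (2007), gr-qc/0701157. \\
{[10]} Mohseni, M. (2004), Phys. Lett. B {\bf 587}, 133; Heydari-Fard, M., Mohseni, M. and Sepangi, H.R. (2005), Phys. Lett. B {\bf 626}, 230. \\
{[11]} Mohseni, M. (2007), arXiv:0710.0239; Kahil, M.E. (2017), arXiv:1701.04136. \\
{[12]} Liu, H. and Mashhoon, B. (2000), gr-qc/0005079; Seahra, S.S. (2002), gr-qc/0204032. \\
{[13]} Bern, Z. et al. (2023), arXiv:2308.14176; Alaverdian, M. et al. (2024), arXiv:2407.10928. \\
{[14]} Cangemi, L. and Surubaru, I. (2026), arXiv:2605.29831. \\
{[15]} Kim, J.-H. (2026), arXiv:2603.21934; Gray, F., Murk, S. and Terno, D.R. (2026), arXiv:2606.25266. \\
{[16]} Steinhoff, J. (2014), arXiv:1412.3251. \\
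{[17]} Witzany, V., Steinhoff, J. and Lukes-Gerakopoulos, G. (2019), Class. Quant. Grav. {\bf 36}, 075003. \\
{[18]} Blau, M. and O'Loughlin, M. (2003), Nucl. Phys. B {\bf 654}, 135. \\
{[19]} Jurdjevic, V. and Sussmann, H.J. (1972), J. Diff. Eq. {\bf 12}, 313. \\
{[20]} Hosoya, A., Ishikawa, K., Ohkuwa, Y. and Yamagishi, K. (1984), Phys. Lett. B {\bf 134}, 44. \\
{[21]} Thirring, W. (1972), Acta Phys. Austriaca Suppl. {\bf IX}, 256; Ichinose, S. (2002), Phys. Rev. D {\bf 66}, 104015.

\end{document}
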